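\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}
\newcommand{\proof}{\vspace{0pt}{\bfseries Proof.\ }}
\newcommand{\QED}{{\unskip\nobreak\hfil\penalty50\hskip1em\hbox{}\nobreak
   \hfil \ensuremath{\Box}\parfillskip=0pt \par}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
{\large\bf Gorenstein Toric Ideals of Oriented Graphs and Segre Contractions}
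\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $D$ be an oriented graph with edge subring $k[D]$ and toric ideal $P_D$. We prove that $k[D]$ is Gorenstein if and only if $D$ cannot be contracted to a member of two explicit families of digraphs, whose rings are those of non-square matrices of rank at most one. We show that the property can be tested in polynomial time and that, as Hallam and Machacek conjectured, it is equivalent to being $\mathbb{Q}$-Gorenstein. Contractions also give a lower bound for the arithmetical rank. In particular, if $P_D$ is a set-theoretic complete intersection, in any characteristic and for arbitrary polynomials, then $k[D]$ is Gorenstein. It follows that three classes of graphs coincide: those whose orientations are all Gorenstein, those whose orientations are all set-theoretic complete intersections, and the theta-ring graphs of Gitler, Reyes and Vega. Apart from the algorithm, these results extend to all unimodular toric ideals. They come from one theorem on cones whose facet functionals take only the values $0$ and $1$ on the extreme rays.
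\end{abstract}

\section{Introduction}\label{Int}

Let $G$ be a connected simple graph with vertex set $V=\{x_1,\dotsc,x_n\}$ and $q$ edges, and let $D=G_{\cO}$ be an orientation of $G$. An arc $e=(x_i,x_j)$ determines the vector $v_e=e_j-e_i\in\ZZ^n$. Over a field $k$, the Laurent monomials $x^{v_e}$ generate the {\it edge subring\/} $k[D]$, and the relations among them form the {\it toric ideal\/} $P_D\subset k[t_1,\dotsc,t_q]$. The ring $k[D]$ is normal and Cohen--Macaulay, and $\hgt(P_D)=q-n+1$ (see \cite{Ring}). These rings include the edge rings of bipartite graphs, and they give the affine charts of the toric varieties of generalized permutohedra \cite{PRW}.

The {\it arithmetical rank\/} $\ara(P_D)$ is the least number of polynomials that generate an ideal with radical $P_D$. If it equals the height, $P_D$ is a {\it set-theoretic complete intersection}. A complete intersection has this property, and its quotient ring is Gorenstein. For toric ideals in general, neither of these two weaker properties implies the other.

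Gitler, Reyes and Vega \cite{GRV} proved that $P_{G_{\cO}}$ is a binomial complete intersection for every $\cO$ exactly when $G$ is a {\it theta-ring graph}, that is, when $G$ can be built from complete graphs and cycles by clique-sums. These graphs are also known as universally signable graphs \cite{CCKV}. Their theorem concerns all orientations at once, and its negative half counts binomial generators. We ask what happens for the two weaker properties, one orientation at a time.

The Danilov--Stanley criterion expresses the Gorenstein property of $k[D]$ by a linear system with one equation for each directed bond of $D$, and there may be exponentially many of these. Ohsugi and Hibi \cite{OH} made the criterion explicit for bipartite graphs. Hallam and Machacek \cite{HM} took up the problem of deciding it efficiently for the Hasse diagram of an arbitrary poset, which is equivalent to the general case. For posets with a least or a greatest element they gave an algorithm that is polynomial when a certain parameter is bounded. They also conjectured that $\mathbb{Q}$-Gorenstein implies Gorenstein. As for the arithmetical rank, it was computed for complete bipartite graphs by Bruns and Schw\"anzl \cite{BS}, and Katsabekis \cite{Kat} studied it for toric ideals of graphs under restrictions on the form of the equations.

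In Section \ref{Compressed} we prove the main technical result, Theorem \ref{local}. It concerns cones whose facet functionals take only the values $0$ and $1$ on the ray generators. If the toric ring of such a cone has a non-principal divisor that is Cartier away from the vertex, then the ring is standard graded and is a Segre product. In Section \ref{Unimodular} we specialize to unimodular configurations. There the only Segre products that occur are the rings of $r\times s$ matrices of rank at most one. Such a singularity is Gorenstein only when $r=s$, and we show that there is no other obstruction (Theorem \ref{unimod-Gor}). We also show that it forces the arithmetical rank to exceed the height by at least $r+s-4$ (Theorem \ref{ara}).

In Section \ref{Oriented} we identify these singularities with contractions of $D$ to two families of digraphs $\vec K_{r,s}$ and $\Theta_{i,j}$. Our main result, Theorem \ref{main}, includes the equivalences
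\[
\begin{array}{c}k[D]\mbox{ is}\\ \mbox{Gorenstein}\end{array}
\Leftrightarrow
\begin{array}{c}\mbox{some set of arcs meets each}\\ \mbox{directed bond exactly once}\end{array}
\Leftrightarrow
\begin{array}{c}D\mbox{ contracts to no }\vec K_{r,s}\ (r\neq s)\\ \mbox{and to no }\Theta_{i,j}\ (i+j\geq3).\end{array}
\]
In Section \ref{Algorithm} we give a polynomial time algorithm that finds either the set of arcs or the contraction. In Section \ref{All} we return to the family of all orientations of $G$ and strengthen the theorem of \cite{GRV}:
\[
\begin{array}{c}\mbox{every }k[G_{\cO}]\\ \mbox{is Gorenstein}\end{array}
\Leftrightarrow
\begin{array}{c}\mbox{every }P_{G_{\cO}}\mbox{ is a set-theoretic}\\ \mbox{complete intersection}\end{array}
\Leftrightarrow
\begin{array}{c}G\mbox{ is a}\\ \mbox{theta-ring graph.}\end{array}
\]
We also show that no new examples appear when graphs are replaced by unimodular configurations. For a single orientation we obtain only a necessary condition for $P_D$ to be a set-theoretic complete intersection; see Remark \ref{open}.

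Several earlier results are close to ours. Heuer, Steiner and Wiederrecht \cite{HSW} characterized the digraphs in which some set of arcs meets each directed bond an {\it odd\/} number of times. Their obstructions are the bond matroids of the $\vec K_{r,s}$ with $r+s$ odd, so the shape of our list is already present in their work. For directed cycles in place of bonds, the parity problem was solved by Seymour and Thomassen \cite{ST} and the exact problem by Seymour \cite{Sey24}; Berger, Carter and Seymour \cite{BCS} gave an algorithm for the latter. For cones over polytopes, the product structure in Theorem \ref{local} also follows from the work of Higashitani, Padrol and Sanyal on Minkowski summands of $0/1$-polytopes \cite{HPS}; see also \cite{HKMM,MP}. The point of Theorem \ref{local} is that no grading is assumed. This is essential, because gradings are lost under localization and $k[D]$ is in general not standard graded. Finally, Remark \ref{singular} is a toric counterpart of a theorem of Woo and Yong on Schubert varieties \cite{WY}.

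We use standard facts on toric rings from \cite{BH,CLS} and on matroids from \cite{Oxley}.

\section{Compressed cones and locally linear functions}\label{Compressed}

In this section $M$ is a lattice of rank $d$, and $C\subset M_\RR$ is a pointed rational polyhedral cone of dimension $d$. We write $\cA$ for the set of primitive generators of its extreme rays, $\Phi$ for the set of primitive inner facet functionals, and $R_C=k[C\cap M]$. The map $x\mapsto(\phi(x))_{\phi\in\Phi}$ identifies $M_\RR$ with a subspace of $\RR^\Phi$, and then
\[
C=M_\RR\cap\RR^\Phi_{\geq0}.
\]
The divisor class group of $R_C$ is $\ZZ^\Phi/M$. Let ${\bf 1}\in\ZZ^\Phi$ be the all-ones vector. The ring $R_C$ is Gorenstein if and only if ${\bf 1}\in M$, and it is $\mathbb{Q}$-Gorenstein if and only if ${\bf 1}\in M_\RR$ \cite[Section 6.3]{BH}, \cite[Section 8.2]{CLS}. In the first case we call the element $z\in M$ with $\phi(z)=1$ for all $\phi\in\Phi$ the {\it Gorenstein point}.

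For a face $F$ of $C$, the {\it quotient\/} $C/F$ is the image of $C$ in $M_\RR/\RR F$, with lattice $M/(M\cap\RR F)$. Its facet functionals are the elements of $\Phi_F=\{\phi\in\Phi\mid\phi(F)=0\}$. In particular, if $R_C$ is Gorenstein then so is every $R_{C/F}$.

\begin{Definition}
The cone $C$ is compressed if $\phi(a)\in\{0,1\}$ for all $\phi\in\Phi$ and $a\in\cA$.
\end{Definition}

Cones over compressed polytopes are examples \cite{Sul}. In a compressed cone each $a\in\cA$ is the indicator vector of its support $\supp(a)\subset\Phi$. The next lemma is well known for polytopes (see \cite{Sul,Mat}).

\begin{Lemma}\label{basic}
Let $C$ be a compressed cone.
\begin{description}
\item{\rm (a)} Every lattice point of $C$ is a sum of elements of $\cA$, and every lattice point of the dual cone is a sum of elements of $\Phi$.
\item{\rm (b)} $M=M_\RR\cap\ZZ^\Phi$. Hence $R_C$ is Gorenstein if and only if it is $\mathbb{Q}$-Gorenstein.
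\item{\rm (c)} Every quotient $C/F$ is compressed.
\end{description}
\end{Lemma}
\proof
(a) Let $0\neq x\in C\cap M$, and take $a\in\cA$ in the smallest face that contains $x$. If $\phi(a)=1$ then $\phi(x)\geq1$. So $x-a\in C$, and we conclude by induction on $\sum_\phi\phi(x)$. The dual cone is compressed, with the roles of $\cA$ and $\Phi$ exchanged.

(b) The dual cone is full-dimensional, so by (a) the set $\Phi$ generates the dual lattice of $M$.

(c) Each extreme ray of $C/F$ contains the nonzero image of some $a\in\cA$. The functionals in $\Phi_F$ take only the values $0$ and $1$ on this image, and they do not all vanish on it. So the image is primitive.
\QED

\begin{Definition}
A function $c\in\RR^\Phi$ is linear if $c\in M_\RR$. It is locally linear if for each $a\in\cA$ there is $z_a\in M_\RR$ such that $\phi(z_a)=c(\phi)$ for all $\phi\notin\supp(a)$.
\end{Definition}

Thus $c$ is locally linear when it is linear on the quotient of $C$ by each extreme ray. For integral $c$ and compressed $C$, this says that the corresponding divisor is Cartier away from the vertex of $\Spec R_C$.

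\begin{Definition}
Suppose that $C$ is compressed and that $\cA$ lies in an affine hyperplane of $M_\RR$ that misses the origin. A product decomposition of $C$ is a partition $\Phi=\Phi_1\cup\dotsb\cup\Phi_h$ into $h\geq2$ nonempty sets such that $\cA=\cA_1\times\dotsb\times\cA_h$, where $\cA_i$ is the projection of $\cA$ to $\RR^{\Phi_i}$.
\end{Definition}

In a product decomposition $d\geq2$, so each $\phi$ takes both values $0$ and $1$ on $\cA$. Hence $\vert\cA_i\vert\geq2$ for all $i$.

\begin{Theorem}\label{local}
Let $C$ be a compressed cone, and let $c\in\RR^\Phi$ be locally linear but not linear. Then $C$ has a product decomposition such that, for each $i$, the restriction of $c$ to $\Phi_i$ lies in the linear span of $\cA_i$.
\end{Theorem}
\proof
If $d\leq1$ every function is linear, so $d\geq2$. Call $a,b\in\cA$ adjacent if they span a two-dimensional face. This is the graph of a polytopal cross-section of $C$, so it is connected.

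For each $a\in\cA$ put $r_a=c-z_a\in\RR^\Phi$. This function vanishes outside $\supp(a)$. Adding a multiple of $a$ to $z_a$, we arrange that
\begin{equation}\label{norm}
\min\{r_a(\phi)\mid\phi\in\supp(a)\}=0.
\end{equation}

First we compare $r_a$ and $r_b$ for adjacent $a$ and $b$. The vector $r_a-r_b=z_b-z_a\in M_\RR$ is annihilated by every $\phi$ that vanishes on both $a$ and $b$. These functionals cut out the plane spanned by $a$ and $b$. Hence
\[
r_a-r_b=\alpha a-\beta b\qquad\mbox{for some }\alpha,\beta\in\RR.
\]
Reading this equation coordinate by coordinate, we obtain
\[
\begin{array}{ll}
r_a=\alpha&\mbox{on }\supp(a)\setminus\supp(b),\\
r_b=\beta&\mbox{on }\supp(b)\setminus\supp(a),\\
r_a-\alpha=r_b-\beta&\mbox{on }\supp(a)\cap\supp(b).
\end{array}
\]
The first two sets are nonempty. Indeed, $\supp(a)\subset\supp(b)$ would give $b-a\in C$, although $a$ and $b$ span different extreme rays. So the set of values of $r_a-\alpha$ on $\supp(a)$ equals the set of values of $r_b-\beta$ on $\supp(b)$. Comparing minima and using (\ref{norm}), we get $\alpha=\beta$. Therefore:
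\begin{description}
\item{\rm (i)} $r_a=r_b$ on $\supp(a)\cap\supp(b)$;
\item{\rm (ii)} $r_a$ on $\supp(a)\setminus\supp(b)$ and $r_b$ on $\supp(b)\setminus\supp(a)$ are equal to one and the same constant;
\item{\rm (iii)} $r_a$ and $r_b$ take the same set of values on the supports of $a$ and $b$, respectively.
\end{description}

Next fix $\phi\in\Phi$. The vertices of a polytope that lie in an open half-space induce a connected subgraph of its graph. So the elements $a\in\cA$ with $\phi\in\supp(a)$ induce a nonempty connected subgraph. By (i), the number $r_a(\phi)$ is the same for all of them; we call it $\rho(\phi)$. Thus $r_a=\rho$ on $\supp(a)$ for every $a$.

If $\rho$ were constant, it would be zero by (\ref{norm}), and $c=z_a$ would be linear. So the level sets $\Phi_1,\dotsc,\Phi_h$ of $\rho$ are at least two in number. By (iii), every $\supp(a)$ meets every $\Phi_i$. By (ii), if $a$ and $b$ are adjacent then $a-b$ is supported in a single $\Phi_i$.

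Let $W\subset M_\RR$ be the span of all the differences $a-b$ with $a,b\in\cA$. It is spanned by differences of adjacent elements, and therefore
\[
W=W_1\oplus\dotsb\oplus W_h,\qquad W_i=W\cap\RR^{\Phi_i}.
\]
Fix $a\in\cA$ and write $a=a_1+\dotsb+a_h$ with $a_i\in\RR^{\Phi_i}$. The $a_i$ are nonzero and nonnegative. If $a$ belonged to $W$, then each $a_i$ would belong to $M_\RR$, and hence to $C$. This is impossible, since $a$ spans an extreme ray. So $a+W$ is an affine hyperplane of $M_\RR$ that contains $\cA$ and misses the origin. Consequently
\[
\conv(\cA)=(a+W)\cap\RR^\Phi_{\geq0}=\prod_{i=1}^h\bigl((a_i+W_i)\cap\RR^{\Phi_i}_{\geq0}\bigr).
\]
Passing to vertices gives $\cA=\cA_1\times\dotsb\times\cA_h$.

Finally, $c=z_a+\sum_i\rho_ia_i$, where $\rho_i$ is the value of $\rho$ on $\Phi_i$. Since $z_a$ is a linear combination of $\cA$, the restriction of $c$ to $\Phi_i$ is a linear combination of $\cA_i$.
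\QED

Consider any product decomposition of $C$. The affine hull of $\cA_i$ misses the origin, since otherwise some element of $\cA$ would be a sum of two nonzero vectors of $C$ with disjoint supports. The facets of $\conv(\cA_i)$ are given by the coordinates in $\Phi_i$, because $\conv(\cA)$ is the product of these polytopes. So $\cA_i$ spans a compressed cone in the lattice $\ZZ\cA_i$, its ring $k[\cA_i]$ is standard graded, and $R_C$ is the Segre product of the rings $k[\cA_i]$.

\begin{Corollary}\label{compressed-Gor}
Let $C$ be a compressed cone. Then $R_C$ fails to be Gorenstein if and only if some quotient $C/F$ has a product decomposition in which the rings $k[\cA_i]$ are all Gorenstein and their $a$-invariants are not all equal.
\end{Corollary}
\proof
In a product decomposition, the span of $\cA$ consists of the tuples $(y_1,\dotsc,y_h)$ in which each $y_i$ lies in the span of $\cA_i$ and all the $y_i$ have the same degree. If $k[\cA_i]$ is Gorenstein, its Gorenstein point is the all-ones vector of $\RR^{\Phi_i}$, and the degree of this point is minus the $a$-invariant. So, when all the factors are Gorenstein, the product is Gorenstein exactly when their $a$-invariants agree. This proves sufficiency.

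Conversely, let $F$ be maximal among the faces for which $R_{C/F}$ is not Gorenstein. On $C/F$ the function ${\bf 1}$ is locally linear, and by Lemma \ref{basic} it is not linear. Theorem \ref{local} gives a product decomposition of $C/F$, and its factors are Gorenstein by Lemma \ref{basic}(b). By the first paragraph their $a$-invariants are not all equal.
\QED

\section{Unimodular toric ideals and Segre quotients}\label{Unimodular}

Let $A=\{v_1,\dotsc,v_q\}$ generate a lattice $M$ of rank $d$. In this section $A$ is {\it unimodular\/}: any $d$ linearly independent vectors of $A$ form a basis of $M$. We write $k[A]$ for the semigroup ring of $A$, $P_A\subset k[t_1,\dotsc,t_q]$ for its toric ideal, and $C_A$ for the cone generated by $A$. This cone may contain lines, but its quotients $C_A/F$ are pointed. We determine the quotients that have a product decomposition, and we use them to study the Gorenstein property and the arithmetical rank.

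\begin{Lemma}\label{unimod-basic}
Let $F$ be a face of $C_A$. Then $C_A/F$ is compressed, and every minimal linear dependence among its ray generators has, up to a scalar, all its coefficients equal to $\pm1$. The ring obtained from $k[A]$ by inverting the monomials in $F$ is isomorphic to $R_{C_A/F}\otimes k[\ZZ^{\dim F}]$.
\end{Lemma}
\proof
A basis of $\RR F$ chosen from $A$ extends, inside $A$, to a basis of $M$. So the image of $A$ modulo $\RR F$ is again unimodular. Its nonzero vectors are primitive, so it contains the ray generators of $C_A/F$. By Cramer's rule, every vector of this image has coordinates in $\{0,1,-1\}$ with respect to any basis chosen from the image. This gives the assertion on dependences. Choosing a basis with all but one of its vectors on a given facet shows that $C_A/F$ is compressed.

By Carath\'eodory's theorem and unimodularity, $\mathbb{N}A=C_A\cap M$. Inverting the monomials in $F$ gives the semigroup $(C_A+\RR F)\cap M$, which is the direct product of $M\cap\RR F$ and the semigroup of lattice points of $C_A/F$.
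\QED

If $F_0$ is the smallest face of $C_A$, then $k[A]$ is a Laurent polynomial ring over $R_{C_A/F_0}$. So the Gorenstein criteria of Section \ref{Compressed} apply to $k[A]$, with $\Phi$ the set of facet functionals of $C_A$.

\begin{Definition}
Let $r,s\geq2$. A compressed cone is a Segre cone of type $(r,s)$ if a linear isomorphism carries its ray generators to the $rs$ vectors $e_i+f_j\in\ZZ^r\oplus\ZZ^s$, where the $e_i$ and $f_j$ are the unit vectors. The types $(r,s)$ and $(s,r)$ are identified.
\end{Definition}

The toric variety of such a cone is the variety of $r\times s$ matrices of rank at most one. It has dimension $r+s-1$ and an isolated singularity. The facet functionals are the $r+s$ coordinates, so the variety is Gorenstein if and only if $r=s$.

\begin{Lemma}\label{two-simplices}
If a quotient $C_A/F$ has a product decomposition, then it is a Segre cone.
\end{Lemma}
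\proof
Group the factors so that the set of ray generators is ${\cal B}_1\times{\cal B}_2$, with $\vert{\cal B}_i\vert\geq2$. This set lies in a hyperplane that misses the origin, so its linear dependences are its affine dependences. It is enough to prove that ${\cal B}_1$ and ${\cal B}_2$ are affinely independent.

Suppose that ${\cal B}_1$ is not. Take a minimal affinely dependent set $P\subset{\cal B}_1$ and distinct $y,y'\in{\cal B}_2$. By Lemma \ref{unimod-basic} applied to $P\times\{y\}$, the dependence has the form
\[
\sum_{p\in P^+}p=\sum_{p\in P^-}p,\qquad \vert P^+\vert=\vert P^-\vert=m.
\]
Here $m\geq2$, since the points are distinct. Fix $p_0\in P^+$. Then
\[
\sum_{p\in P^+}(p,y)-m\,(p_0,y)+m\,(p_0,y')-\sum_{p\in P^-}(p,y')=0 .
\]
Any dependence among the $2m+1$ vectors appearing here projects to a multiple of the dependence on $P$. If that multiple is zero, the dependence involves only $(p_0,y)$ and $(p_0,y')$, so it is trivial. Thus the displayed dependence is unique up to a scalar, and it is minimal. It has both $-1$ and $m\geq2$ among its coefficients, contrary to Lemma \ref{unimod-basic}.
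\QED

\begin{Theorem}\label{unimod-Gor}
Let $A$ be unimodular. A function $c\in\RR^\Phi$ is linear if and only if its restriction to $\Phi_F$ is linear for every face $F$ such that $C_A/F$ is a Segre cone. In particular, $k[A]$ is Gorenstein if and only if no quotient of $C_A$ is a Segre cone of type $(r,s)$ with $r\neq s$.
\end{Theorem}
\proof
Restrictions of linear functions are linear. If $c$ is not linear, let $F$ be a maximal face such that the restriction of $c$ to $\Phi_F$ is not linear. This restriction is locally linear on $C_A/F$. By Theorem \ref{local} and Lemma \ref{two-simplices}, $C_A/F$ is a Segre cone. For the last assertion take $c={\bf 1}$ and use Lemma \ref{basic}(b).
\QED

\begin{Remark}\label{singular}\rm
By Lemma \ref{basic}(a), a compressed cone is smooth if and only if it is simplicial, that is, if and only if every function on its facets is linear. Apply Theorem \ref{unimod-Gor} to the quotients of $C_A$. It shows that the irreducible components of the singular locus of $\Spec k[A]$ are the closures of the torus orbits whose quotient is a Segre cone. It also shows that $k[A]$ is Gorenstein as soon as it is Gorenstein at the generic points of its singular locus.
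\end{Remark}

The next proof localizes the topological method that Bruns and Schw\"anzl used for generic matrices \cite{BS}.

\begin{Theorem}\label{ara}
Let $A$ be unimodular, and let $k$ be any field. If some quotient of $C_A$ is a Segre cone of type $(r,s)$, then
\[
\ara(P_A)\geq\hgt(P_A)+r+s-4 .
\]
\end{Theorem}
\proof
Suppose that $P_A$ is the radical of $(f_1,\dotsc,f_N)$. The same polynomials cut out $X=\Spec k[A]\subset\mathbb{A}^q$ over the algebraic closure, so we may assume that $k$ is algebraically closed. We use \'etale cohomology with coefficients in $\Lambda=\ZZ/\ell$, where $\ell$ is a prime invertible in $k$.

By Artin's vanishing theorem, restriction to the zero set of one function has perverse amplitude $[-1,0]$ \cite[Corollaire 4.1.10]{BBD}. The complex $\Lambda[q]$ is perverse on $\mathbb{A}^q$. Restricting it $N$ times, we find that $\Lambda_X[q-N]\in{}^pD^{\geq0}(X)$.

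Let $C_A/F$ be the Segre cone, and put $m=\dim F=d-(r+s-1)$. By Lemma \ref{unimod-basic}, $X$ has an open subset isomorphic to $Y\times T$. Here $Y$ is the variety of $r\times s$ matrices of rank at most one, and $T$ is a torus of dimension $m$. Let $\iota$ be the inclusion of $\{0\}\times T$. The cohomology sheaves of $\iota^!\Lambda_X$ are constant, with stalks $H^j_{\{0\}}(Y,\Lambda)$. So the cosupport condition that defines ${}^pD^{\geq0}$ gives
\begin{equation}\label{vanish}
H^j_{\{0\}}(Y,\Lambda)=0\qquad\mbox{for }j<q-N-m .
\end{equation}

The affine cone $Y$ has the cohomology of a point, so $H^3_{\{0\}}(Y,\Lambda)\cong H^2(Y\setminus\{0\},\Lambda)$. The variety $Y\setminus\{0\}$ is a $\mathbb{G}_m$-bundle over $\mathbb{P}^{r-1}\times\mathbb{P}^{s-1}$. By the Gysin sequence, its second cohomology contains the quotient of $H^2(\mathbb{P}^{r-1}\times\mathbb{P}^{s-1},\Lambda)\cong\Lambda^2$ by the first Chern class of the bundle. Hence $H^3_{\{0\}}(Y,\Lambda)\neq0$. Now (\ref{vanish}) gives $q-N-m\leq3$, that is, $N\geq(q-d)+r+s-4$.
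\QED

The bound is attained when $A$ consists of the vectors $e_i+f_j$, since then $\ara(P_A)=rs-3$ by \cite{BS}.

\begin{Corollary}\label{stci-Gor}
Let $A$ be unimodular. If $P_A$ is a set-theoretic complete intersection, then every Segre quotient of $C_A$ has type $(2,2)$, and $k[A]$ is Gorenstein.
\end{Corollary}
\proof
Combine Theorems \ref{ara} and \ref{unimod-Gor}.
\QED

\section{Gorenstein oriented graphs and Segre contractions}\label{Oriented}

Let $D$ be a connected oriented graph. The vectors $v_e$ form a unimodular configuration in the lattice $M=\{z\in\ZZ^n\mid\sum_iz_i=0\}$, and we write $C_D$ for their cone. In this section we describe the Segre quotients of $C_D$ in terms of $D$, and we prove our main result.

For $z\in M_\RR$ and $S\subset V$, put $z(S)=\sum_{x_i\in S}z_i$. A set of vertices is {\it connected\/} if it induces a connected subgraph of $G$. A set $S$ with $\emptyset\neq S\neq V$ is {\it closed\/} if no arc leaves it. A {\it shore\/} is a closed set $S$ such that both $S$ and $V\setminus S$ are connected. The arcs that enter a shore form a {\it directed bond}.

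\begin{Definition}
Let $\pi$ be a partition of $V$ into connected blocks. The digraph $D/\pi$ has the blocks as vertices, and it has one arc from $B$ to $B'\neq B$ whenever $D$ has an arc from $B$ to $B'$. We call $\pi$ a contraction if $D/\pi$ has no directed cycle. The Hasse diagram of $D/\pi$ is then obtained by deleting each arc whose tail is joined to its head by a longer directed path. We say that $D$ contracts to $H$ if $H$ is isomorphic to the Hasse diagram of $D/\pi$ for some contraction $\pi$.
\end{Definition}

The following description of the faces is standard (compare \cite[Proposition 3.5]{PRW}).

\begin{Lemma}\label{faces}
The quotients of $C_D$ are the cones $C_H$, where $H$ ranges over the digraphs to which $D$ contracts. The ray generators of $C_H$ are the vectors of the arcs of $H$. The facet functionals of $C_D$ are the maps $z\mapsto z(S)$, where $S$ is a shore.
\end{Lemma}
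\proof
A functional that is nonnegative on $C_D$ is given by a function on $V$ that does not decrease along arcs. The connected components of its level sets form a contraction $\pi$, and the face on which it vanishes is generated by the arcs inside the blocks. Conversely, every contraction arises in this way from a topological numbering of $D/\pi$. Summing coordinates over the blocks identifies the quotient by this face with $C_{D/\pi}$, which has dimension $\vert\pi\vert-1$. So the facets correspond to the contractions with two blocks, that is, to the shores.

In an acyclic digraph, decomposing a flow into paths shows that $v_e$ is a nonnegative combination of the other arc vectors exactly when the tail of $e$ is joined to its head by a longer directed path.
\QED

\begin{Definition}
For $r,s\geq2$, the digraph $\vec K_{r,s}$ has $r$ sources, $s$ sinks, and an arc from each source to each sink. Its type is $(r,s)$.
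\\
For $i,j\geq0$ with $i+j\geq2$, the digraph $\Theta_{i,j}$ has two non-adjacent vertices $u$ and $v$, a set of $i$ sources, each with an arc to $u$ and an arc to $v$, and a set of $j$ sinks, each with an arc from $u$ and an arc from $v$. It has no other arcs. Its type is $(2,i+j)$.
\\
These digraphs are called Segre digraphs.
\end{Definition}

\begin{Lemma}\label{segre-digraphs}
Let $H$ be a digraph to which $D$ contracts. Then $C_H$ is a Segre cone of type $(r,s)$ if and only if $H$ is a Segre digraph of type $(r,s)$.
\end{Lemma}
\proof
$\Leftarrow$) For $\vec K_{r,s}$, change the signs of the coordinates of the sources. In $\Theta_{i,j}$, the two arc vectors at each vertex $x\neq u,v$ can be named $a_{1x}$ and $a_{2x}$ so that $a_{1x}-a_{2x}=e_u-e_v$. These vectors span a space of dimension $i+j+1$, so they satisfy the same linear relations as the generators of a Segre cone of type $(2,i+j)$.

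$\Rightarrow$) The minimal dependences among the arc vectors correspond to the cycles of the underlying graph of $H$. Since these vectors lie in a hyperplane that misses the origin, every cycle has as many forward arcs as backward arcs. In particular the graph is bipartite, say with sides $X$ and $Y$. Any two generators of a Segre cone belong to a minimal dependent set of size four, so any two edges of the graph lie on a common $4$-cycle. Given $x\in X$ and $y\in Y$, take an edge at $x$ and an edge at $y$. Either one of them is $xy$, or a $4$-cycle through both contains $xy$. So the graph is complete bipartite, and $\vert X\vert,\vert Y\vert\geq2$.

Put $\varepsilon(x,y)=1$ if the edge $xy$ is directed from $x$ to $y$, and $\varepsilon(x,y)=-1$ otherwise. The balance of the $4$-cycles reads
\[
\varepsilon(x,y)-\varepsilon(x',y)+\varepsilon(x',y')-\varepsilon(x,y')=0 .
\]
Hence $\varepsilon(x,y)=f(x)+g(y)$ for some functions $f$ and $g$. Since $\varepsilon$ takes at most two values, one of them is constant. By symmetry we may assume that $f$ is constant. Then $Y$ consists of a set $Y^-$ of sources and a set $Y^+$ of sinks. If one of these sets is empty, $H$ belongs to the first family.

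Otherwise the following sets are distinct shores of $H$: the sets $\{y\}$ with $y\in Y^+$, the complements of the sets $\{y\}$ with $y\in Y^-$, and the sets $Y^+\cup X'$ with $\emptyset\neq X'\subsetneq X$. A Segre cone has $\dim C_H+1=\vert X\vert+\vert Y\vert$ facets. So $2^{\vert X\vert}-2\leq\vert X\vert$. It follows that $\vert X\vert=2$, and $H$ belongs to the second family. The types agree by the first part of the proof.
\QED

\begin{Theorem}\label{main}
Let $D$ be a connected oriented graph, and let $k$ be any field. The following conditions are equivalent:
\begin{itemize}
\item[i)] $k[D]$ is Gorenstein.
\item[ii)] $k[D]$ is $\mathbb{Q}$-Gorenstein.
\item[iii)] Some set of arcs meets every directed bond of $D$ exactly once.
\item[iv)] $D$ does not contract to a digraph of either of the following families:
\begin{itemize}
\item[a)] $\vec K_{r,s}$ with $r,s\geq2$ and $r\neq s$;
\item[b)] $\Theta_{i,j}$ with $i+j\geq3$.
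\end{itemize}
\end{itemize}
\end{Theorem}
\proof
i) $\Leftrightarrow$ ii) By Lemmas \ref{unimod-basic} and \ref{basic}(b).

i) $\Leftrightarrow$ iv) By Theorem \ref{unimod-Gor} and Lemmas \ref{faces} and \ref{segre-digraphs}.

iii) $\Rightarrow$ i) If $J$ is such a set, then $z=\sum_{e\in J}v_e$ satisfies $z(S)=1$ for every shore $S$.

i) $\Rightarrow$ iii) Take $z\in M$ with $z(S)=1$ for every shore $S$. Then $z\in C_D\cap M$, so $z=\sum_ew_ev_e$ with $w_e\in\mathbb{N}$. The numbers $w_e$ add up to $1$ over each directed bond. So the set $\{e\mid w_e>0\}$ meets each directed bond exactly once.
\QED

For the Hasse diagram of a poset, $\Spec k[D]$ is the variety of the braid cone studied in \cite{HM}, and the equivalence of i) and ii) is the conjecture made there.

\begin{Corollary}\label{ara-graph}
If $D$ contracts to a Segre digraph of type $(r,s)$, then
\[
\ara(P_D)\geq(q-n+1)+r+s-4 .
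\]
If $P_D$ is a set-theoretic complete intersection, then $k[D]$ is Gorenstein.
\end{Corollary}
\proof
Apply Theorem \ref{ara} and Corollary \ref{stci-Gor}.
\QED

\begin{Remark}\label{open}\rm
The converse of the last assertion fails, as $\vec K_{3,3}$ shows. We do not know whether a set-theoretic complete intersection $P_D$ must be a complete intersection. A test case is $\vec K_{3,3}$ with one arc removed. Its toric ideal has height three and five minimal generators, and Corollary \ref{ara-graph} gives no bound beyond the height.
\end{Remark}

\section{Recognition of Gorenstein oriented graphs}\label{Algorithm}

In this section we replace the equations indexed by the directed bonds with fewer than $n^2$ minimum cut conditions. The proof uses uncrossing, as in the work of Edmonds and Giles \cite{EG}. Contracting the strong components of $D$ changes neither its directed bonds nor the Gorenstein property. So we assume that $D$ is connected and acyclic, with $n\geq2$.

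Call an ordered pair $(u,v)$ of distinct vertices {\it separable\/} if there is no directed path from $u$ to $v$. For such a pair and $z\in M$, define
\[
\mu_z(u,v)=\min\{z(S)\mid S\mbox{ is closed},\ u\in S,\ v\notin S\}.
\]
This is a minimum weight closure problem, which is solved by one minimum cut computation \cite{Picard}. Every closed set gives a nonzero functional that is nonnegative on $C_D$, and the facet functionals are among these. Hence $z$ lies in the interior of $C_D$ if and only if $\mu_z(u,v)\geq1$ for all separable pairs.

\begin{Proposition}\label{pairs}
A vector $z\in M$ satisfies $z(S)=1$ for every shore $S$ if and only if $\mu_z(u,v)=1$ for every separable pair $(u,v)$.
\end{Proposition}
\proof
$\Rightarrow$) The vector $z$ is interior, so $\mu_z(u,v)\geq1$. The vertices reachable from $u$ form a closed set, whose functional takes the value $1$ on $e_u-e_v$. By Lemma \ref{basic}(a) this functional is a sum of functionals of shores. One of them is positive on $e_u-e_v$, so the corresponding shore contains $u$ and not $v$. Hence $\mu_z(u,v)=1$.

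$\Leftarrow$) Every closed set $S$ satisfies $z(S)\geq1$. Call $S$ {\it tight\/} if it is closed and $z(S)=1$. Suppose that $S$ and $T$ are tight, that $S\cap T\neq\emptyset$ and that $S\cup T\neq V$. Then $S\cap T$ and $S\cup T$ are closed, and $z(S\cap T)+z(S\cup T)=2$. So both sets are tight.

Let $X$ be a shore, and fix $u\in X$. For each $v\notin X$ the pair $(u,v)$ is separable, so some tight set contains $u$ and not $v$. The complements of these tight sets cover $V\setminus X$ and avoid $u$. If two of these complements meet, their union is again the complement of a tight set. Merging them repeatedly, we cover $V\setminus X$ by pairwise disjoint complements of tight sets, all avoiding $u$. No arc enters such a complement, so no arc joins two of them. Since $V\setminus X$ is connected, it lies in one of them. Therefore there is a tight set $T_u$ with $u\in T_u\subset X$.

The sets $T_u$ cover $X$, and $X\neq V$. Merging those that meet, we write $X$ as a disjoint union of tight sets. No arc joins two disjoint closed sets, and $X$ is connected. So there is only one set in the union, and $z(X)=1$.
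\QED

\begin{Theorem}\label{poly}
There is a polynomial time algorithm that decides whether $k[D]$ is Gorenstein. It returns either a set of arcs that meets every directed bond exactly once, or a contraction of $D$ to a digraph listed in Theorem \ref{main} iv).
\end{Theorem}
\proof
Start with $z=\sum_ev_e$, which is interior because $G$ is connected. As long as there is an arc $e$ such that $z-v_e$ is interior, replace $z$ by $z-v_e$. Each test takes polynomial time. A topological numbering of $V$ by $1,\dotsc,n$ gives a functional whose value on each $v_e$ lies between $1$ and $n-1$. So there are at most $q(n-1)$ replacements.

Suppose that $k[D]$ is Gorenstein, with Gorenstein point $z_0$. The interior lattice points of $C_D$ are then the vectors $z_0+y$, where $y$ is a sum of arc vectors. So the process stops at $z=z_0$. By Proposition \ref{pairs}, $k[D]$ is therefore Gorenstein if and only if the final vector $z$ satisfies $\mu_z(u,v)=1$ for all separable pairs. In that case one integral flow computation writes $z$ as a sum of arc vectors, and this gives the set of arcs as in the proof of Theorem \ref{main}.

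Otherwise replace $D$ by its Hasse diagram, and apply the test to the contraction of each single arc. If one of these digraphs is not Gorenstein, continue with it. After fewer than $n$ rounds we reach a Hasse diagram $H$ such that $C_H$ is not Gorenstein but its quotient by every extreme ray is. By Theorem \ref{local} and Lemmas \ref{two-simplices} and \ref{segre-digraphs}, $H$ is a Segre digraph. Its type $(r,s)$ has $r\neq s$, because it is not Gorenstein.
\QED

Directing all the edges of a bipartite graph from one side to the other, we obtain in particular a polynomial time Gorenstein test for the edge rings of bipartite graphs.

\section{All orientations and theta-ring graphs}\label{All}

In this section we show that every connected graph that is not a theta-ring graph has an orientation that contracts to some $\Theta_{2,j}$ with $j\geq1$. We use the following facts from \cite[Proposition 4.15 and Theorems 4.21 and 5.10]{GRV}. Chordal graphs and cycles are theta-ring graphs, and so is any clique-sum of theta-ring graphs. If $G$ is a theta-ring graph, then every $P_{G_{\cO}}$ is a binomial complete intersection.

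A {\it hole\/} is an induced cycle of length at least four. Two disjoint sets of vertices are {\it adjacent\/} if some edge joins them.

\begin{Lemma}\label{hole}
If $G$ is not a theta-ring graph, then it has a hole $H$ such that some component of $G\setminus V(H)$ has two non-adjacent neighbors on $H$.
\end{Lemma}
\proof
Let $G'$ be a minimal induced subgraph of $G$ that is not a theta-ring graph. It is neither chordal nor a cycle, so it has a hole $H$, and $G'\setminus V(H)$ has a component $K$. Let $N$ be the set of neighbors of $K$ on $H$. If $N$ were a clique, it would have at most two vertices. Then $G'$ would be a clique-sum of its proper induced subgraphs on $V(K)\cup N$ and on $V(G')\setminus V(K)$, contrary to minimality. So $N$ contains two non-adjacent vertices, and the component of $G\setminus V(H)$ that contains $K$ is as required.
\QED

\begin{Proposition}\label{bad-orientation}
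If $G$ is connected and is not a theta-ring graph, then some acyclic orientation of $G$ contracts to $\Theta_{2,j}$ for some $j\geq1$.
\end{Proposition}
\proof
First we find a partition of $V$ into connected sets $U,U',Y_1,\dotsc,Y_m$ such that:
\begin{description}
\item{\rm (1)} $U$ and $U'$ are not adjacent, and each $Y_i$ is adjacent to both of them;
\item{\rm (2)} $m\geq3$, and some two of the sets $Y_i$ are not adjacent.
\end{description}
Take $H$ as in Lemma \ref{hole}, and call the components of $G\setminus V(H)$ {\it pieces}. Different pieces are not adjacent, and every piece has a neighbor on $H$. Some piece is adjacent to two non-adjacent vertices $u$ and $v$ of $H$. Let $X_1$ and $X_2$ be the interiors of the two paths of $H$ between $u$ and $v$. They are not adjacent, because $H$ is a hole.

Case (a). Every piece that is adjacent to both $X_1$ and $X_2$ is also adjacent to $u$ or to $v$. Start with $U=\{u\}$ and $U'=\{v\}$. Take as the sets $Y_i$ the sets $X_1$ and $X_2$, together with the pieces that are adjacent to both $u$ and $v$. Add each remaining piece to $U$ if it is adjacent to $u$, and to $U'$ if it is adjacent to $v$. Any piece still left is adjacent to exactly one of $X_1$ and $X_2$, and we add it to that set. The enlarged sets $X_1$ and $X_2$ are still not adjacent, and (1) and (2) hold.

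Case (b). Some piece $L$ is adjacent to $X_1$ and $X_2$, but to neither $u$ nor $v$. Start with $U=X_1$ and $U'=X_2$. Take as the sets $Y_i$ the sets $\{u\}$ and $\{v\}$, together with the pieces that are adjacent to both $X_1$ and $X_2$. Add each remaining piece to $U$ if it is adjacent to $X_1$, and to $U'$ if it is adjacent to $X_2$. Add any piece still left to one of $\{u\}$ and $\{v\}$ to which it is adjacent. Then (1) holds. Condition (2) holds because $L$ is one of the $Y_i$ and is adjacent to none of the others.

Now suppose that $Y_1$ and $Y_2$ are not adjacent. Let $Z_1,\dotsc,Z_j$ be the components of the subgraph induced by $Y_3\cup\dotsb\cup Y_m$. Then $j\geq1$, and each $Z_i$ is adjacent to both $U$ and $U'$. Arrange the blocks in three layers: $Y_1,Y_2$ at the bottom, $U,U'$ in the middle, and $Z_1,\dotsc,Z_j$ at the top. No two blocks in the same layer are adjacent. Direct the edges between blocks upwards, and direct the edges inside each block acyclically. The resulting orientation is acyclic, and the blocks form a contraction. An arc from the bottom layer to the top layer is bypassed by a directed path through $U$. So the Hasse diagram is $\Theta_{2,j}$.
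\QED

\begin{Theorem}\label{all-orientations}
Let $G$ be a connected graph, and let $k$ be any field. The following conditions are equivalent:
\begin{itemize}
\item[i)] $G$ is a theta-ring graph.
\item[ii)] $P_{G_{\cO}}$ is a binomial complete intersection for every orientation $\cO$.
\item[iii)] $P_{G_{\cO}}$ is a set-theoretic complete intersection for every orientation $\cO$.
\item[iv)] $k[G_{\cO}]$ is Gorenstein for every orientation $\cO$.
\end{itemize}
In ii), iii) and iv) it is enough to consider acyclic orientations.
\end{Theorem}
\proof
The implication i) $\Rightarrow$ ii) is the result of \cite{GRV} recalled above. For each single orientation, the property in ii) implies the one in iii), which implies the one in iv) by Corollary \ref{ara-graph}. If i) fails, then Proposition \ref{bad-orientation} and Theorem \ref{main} give an acyclic orientation whose ring is not Gorenstein.
\QED

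For a unimodular configuration, choosing an orientation amounts to multiplying each vector by a sign. Our last result shows that theta-ring graphs account for all the examples in this larger setting.

\begin{Corollary}\label{matroids}
Let $A$ be a unimodular configuration with no zero vector and no two parallel vectors, and let $A'$ range over the configurations obtained from $A$ by changing signs. The following conditions are equivalent:
\begin{itemize}
\item[i)] The matroid of $A$ is the cycle matroid of a theta-ring graph.
\item[ii)] Every $P_{A'}$ is a complete intersection.
\item[iii)] Every $P_{A'}$ is a set-theoretic complete intersection.
\item[iv)] Every $k[A']$ is Gorenstein.
\end{itemize}
\end{Corollary}
\proof
A unimodular representation of a regular matroid is unique up to linear isomorphism and changes of sign \cite{Oxley}. So, if the matroid ${\cal M}$ of $A$ is the cycle matroid of a graph $G$, then the ideals $P_{A'}$ are the ideals $P_{G_{\cO}}$. This gives i) $\Rightarrow$ ii). The implication ii) $\Rightarrow$ iii) is clear, and iii) $\Rightarrow$ iv) is Corollary \ref{stci-Gor}. A graphic matroid is the cycle matroid of a connected graph, so by Theorem \ref{all-orientations} it remains to prove that iv) forces ${\cal M}$ to be graphic.

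Let $B$ be obtained from $A$ by contracting a flat and keeping one vector from each parallel class, with signs chosen so that $C_B$ is pointed. We can choose the signs on $A$ so that every vector outside the flat maps into $B$. Then $C_B$ is a quotient of $C_{A'}$. So iv) implies that every such cone $C_B$ is Gorenstein.

Suppose that ${\cal M}$ is not graphic. By Tutte's theorem \cite{Tutte} it has a minor ${\cal N}$ isomorphic to $M^*(K_{3,3})$ or to $M^*(K_5)$, and we take the former if possible. The simplification ${\cal M}'$ of some contraction of ${\cal M}$ has ${\cal N}$ as a spanning restriction.

Assume that ${\cal N}=M^*(K_{3,3})$, which has rank $4$ and nine elements. A simple regular matroid of rank $4$ has at most ten elements, with equality only for $M(K_5)$ \cite{Heller,Oxley}. Since ${\cal M}'$ is not graphic, ${\cal M}'={\cal N}$. Orient $K_{3,3}$ by the arcs $x_i\to y_i$ and $y_i\to x_j$ for $i\neq j$. This digraph is strongly connected. Let $B$ consist of the nine coordinate functionals on its lattice of integral circulations. Then $B$ represents ${\cal N}$, the cone $C_B$ is pointed, and its facet functionals are the directed cycles. The three directed $4$-cycles have the same sum as the two directed $6$-cycles. So $C_B$ has no Gorenstein point, which is a contradiction.

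Assume that ${\cal N}=M^*(K_5)$. A simple matroid with a spanning $3$-connected restriction of rank at least two is $3$-connected, so ${\cal M}'$ is $3$-connected. By a result of Seymour \cite{Sey80}, in dual form, the only $3$-connected regular matroid that has an $M^*(K_5)$-minor and no $M^*(K_{3,3})$-minor is $M^*(K_5)$ itself. So ${\cal M}'={\cal N}$. Contracting two elements that correspond to disjoint edges of $K_5$ gives the bond matroid of the wheel with four spokes, which is also its cycle matroid. This wheel has no clique cutset and is neither complete nor a cycle, so it is not a theta-ring graph. By Theorem \ref{all-orientations} it has an acyclic orientation that is not Gorenstein, and this is again a contradiction.
\QED

\begin{thebibliography}{99}

\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, Faisceaux pervers, Ast\'erisque {\bf 100} (1982).

\bibitem{BCS} E. Berger, D. Carter and P. Seymour, When all directed cycles have the same weight, arXiv:2601.12746.

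\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{BS} W. Bruns and R. Schw\"anzl, The number of equations defining a determinantal variety, Bull. London Math. Soc. {\bf 22} (1990), 439--445.

\bibitem{CCKV} M. Conforti, G. Cornu\'ejols, A. Kapoor and K. Vu\v{s}kovi\'c, Universally signable graphs, Combinatorica {\bf 17} (1997), 67--77.

\bibitem{CLS} D. Cox, J. Little and H. Schenck, {\it Toric Varieties}, American Mathematical Society, 2011.

\bibitem{EG} J. Edmonds and R. Giles, A min-max relation for submodular functions on graphs, Ann. Discrete Math. {\bf 1} (1977), 185--204.

\bibitem{GRV} I. Gitler, E. Reyes and J. A. Vega, Complete intersection toric ideals of oriented graphs and chorded-theta subgraphs, arXiv:1212.6429.

\bibitem{Ring} I. Gitler, E. Reyes and R. H. Villarreal, Ring graphs and complete intersection toric ideals, Discrete Math. {\bf 310} (2010), 430--441.

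\bibitem{HKMM} T. Hall, M. K\"olbl, K. Matsushita and S. Miyashita, Nearly Gorenstein polytopes, arXiv:2303.13084.

\bibitem{HM} J. Hallam and J. Machacek, Gorenstein braid cones and crepant resolutions, arXiv:2112.15308.

\bibitem{Heller} I. Heller, On linear systems with integral valued solutions, Pacific J. Math. {\bf 7} (1957), 1351--1364.

\bibitem{HSW} K. Heuer, R. Steiner and S. Wiederrecht, Even circuits in oriented matroids, Comb. Theory {\bf 2} (2022), no. 1, Paper 3.

\bibitem{HPS} A. Higashitani, A. Padrol and R. Sanyal, Indecomposability of $0/1$-polytopes, arXiv:2605.22594.

\bibitem{Kat} A. Katsabekis, Arithmetical rank of toric ideals associated to graphs, arXiv:0812.3097.

\bibitem{Mat} K. Matsushita, Torsionfreeness for divisor class groups of toric rings of integral polytopes, arXiv:2202.10686.

\bibitem{MP} M. Miyazaki and J. Page, Non-Gorenstein loci of Ehrhart rings of chain and order polytopes, arXiv:2006.16026.

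\bibitem{OH} H. Ohsugi and T. Hibi, Special simplices and Gorenstein toric rings, J. Combin. Theory Ser. A {\bf 113} (2006), 718--725.

\bibitem{Oxley} J. Oxley, {\it Matroid Theory}, second edition, Oxford University Press, 2011.

\bibitem{Picard} J.-C. Picard, Maximal closure of a graph and applications to combinatorial problems, Management Sci. {\bf 22} (1976), 1268--1272.

\bibitem{PRW} A. Postnikov, V. Reiner and L. Williams, Faces of generalized permutohedra, Doc. Math. {\bf 13} (2008), 207--273.

\bibitem{Sey80} P. D. Seymour, Decomposition of regular matroids, J. Combin. Theory Ser. B {\bf 28} (1980), 305--359.

\bibitem{Sey24} P. Seymour, When all directed cycles have length three, arXiv:2410.13008.

\bibitem{ST} P. Seymour and C. Thomassen, Characterization of even directed graphs, J. Combin. Theory Ser. B {\bf 42} (1987), 36--45.

\bibitem{Sul} S. Sullivant, Compressed polytopes and statistical disclosure limitation, Tohoku Math. J. {\bf 58} (2006), 433--445.

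\bibitem{Tutte} W. T. Tutte, Matroids and graphs, Trans. Amer. Math. Soc. {\bf 90} (1959), 527--552.

\bibitem{WY} A. Woo and A. Yong, When is a Schubert variety Gorenstein?, Adv. Math. {\bf 207} (2006), 205--220.

\end{thebibliography}

\end{document}
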